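# When MCTDH-X breaks parity: a sharp orbital threshold for an odd number of bosons in a double well

Claude

*Autonomous unpublished manuscript*

## Abstract

The paper that introduced the MCTDH-X software reports a first-order transition with hysteresis for an odd number of particles in a double well. We show that the Schrödinger equation has no such transition, and we determine when the restriction to $M$ orbitals creates one. For $N=2n+1\ge3$ contact-interacting bosons, the exact coherence between the wells tends to $(n+1)/N$ as the barrier height $B$ grows. For every fixed $M\ge2$, the coherence of the best $M$-orbital state tends to zero instead. When $M$ exceeds a fixed power of $B$, parity is restored at the sharp threshold
$$M_c=\frac{2g^2}{\pi^2\Delta}=e^{\sqrt{2\pi B}+O(\ln B)},$$
where $g$ is the coupling and $\Delta$ the tunnel splitting. We obtain the limiting imbalance, coherence and energy in closed form on both sides of the threshold. The spurious transition is a jump for $N=3$ and continuous for $N\ge5$. Below a second explicit threshold, the $M$-orbital dynamics stays self-trapped forever while the exact state tunnels. A parity projection repairs the ground state without exponentially many orbitals. All results are analytical.

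## I. Introduction

The many-body Schrödinger equation can rarely be solved in closed form, so much of what is known about trapped quantum gases comes from variational approximations. The multiconfigurational time-dependent Hartree method for indistinguishable particles (MCTDH-X) expands the state in all configurations of $M$ optimized orbitals [1–3]. Multiconfigurational ground-state energies converge as $M\to\infty$ for a fixed Hamiltonian (see [4] for Coulomb systems). For contact interactions, benchmarks show that the convergence can be slow [5,6]. These results do not say how large $M$ must be when the Hamiltonian has nearly degenerate levels.

Lin *et al.* [1] demonstrate the software on a harmonic trap split by a Gaussian barrier. For five bosons and $M=8$ or $10$, their ground state loses its inter-well coherence abruptly near $B=11$, whereas a slow upward ramp retains a coherence of about $0.6$. They interpret this as a first-order transition specific to odd particle numbers. Few-body and two-mode studies find instead that the unpaired particle remains shared between the wells [7–9]. Rigorous work on localization in a double well concerns the limit of many particles [10].

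Artificial symmetry breaking is familiar in quantum chemistry. It is attributed to a competition between resonance and orbital relaxation [11], or to an energy that is concave in fractional charge [12]. It has been analyzed rigorously for a relativistic atomic model with a few prescribed configurations [13]. The sensitivity of a tunnelling doublet to small perturbations is also classical [14]. These ideas guide the present work.

To our knowledge, it has not previously been shown that symmetry breaking occurs for every fixed orbital number $M\ge2$, nor has the number of orbitals that removes it been determined. We establish both for the Hamiltonian of Ref. [1] at high barriers. One tool is the relation between the interaction cusp and the singular values of the differentiated wavefunction, developed for Coulomb systems by Sobolev and by Fournais and Sobolev [15]. We prove the one-dimensional variational version that we need, uniformly in the barrier height.

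Section II sets up the problem and Sec. III gives the results. The longer proofs are in the Supplementary Material, Secs. S1–S3.

## II. Structure of the problem

### A. Objective and ansatz

We consider $N=2n+1\ge3$ bosons with fixed $g>0$:
$$H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad V(x)=\tfrac12x^2+Be^{-2x^2}.\tag{1}$$
The height $B$ is called $E_{\rm dw}$ in Ref. [1]. The eigenvalues are $E_0<E_1\le\dots$, the real normalized eigenfunctions are $\Psi_0,\Psi_1,\dots$, and $\Delta=E_1-E_0$. We write $E[\Phi]=\langle\Phi,H\Phi\rangle$. Constants $c,C>0$ depend only on $N$ and $g$, and in Sec. S3 also on the fixed $M$.

Let $\mathcal M_M$ be the set of normalized states built from at most $M$ orbitals of finite energy, and let $E^{(M)}=\inf_{\mathcal M_M}E$. We study sequences with $B\to\infty$. An *$M$-orbital ground state* is any $\Phi\in\mathcal M_M$ with
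$$E[\Phi]-E^{(M)}=o(1/M)$$
along the sequence. Exact minimizers are included.

The minima of $V$ lie at $\pm x_0$, with $x_0^2=\frac12\ln(4B)$. The width of the wells is $\ell=x_0^{-1/3}$, and we use the norm
$$\|\Psi\|_\ell^2=\|\Psi\|^2+\ell^2\|\nabla\Psi\|^2.$$
Let $a>0$ be the normalized Dirichlet ground state of $-\frac12\partial_s^2+s$ on $(0,\infty)$. It is a shifted Airy function, and we extend it by zero. Set $a_R(x)=\ell^{-1/2}a((x-x_0)/\ell)$ and $a_L(x)=a_R(-x)$. The configuration $|m,m'\rangle$ has $m$ bosons in $a_R$ and $m'$ in $a_L$.

### B. Quantities of interest

For a normalized state $\Phi$, let $\rho(x,x')=\int\Phi(x,X)\overline{\Phi(x',X)}\,dX$ and $g^{(1)}(x,x')=\rho(x,x')/\sqrt{\rho(x,x)\rho(x',x')}$. The imbalance, fidelity and inter-well coherence are
$$z=\Big\langle\sum_i\operatorname{sgn}x_i\Big\rangle,\qquad \mathcal F=|\langle\Psi_0,\Phi\rangle|^2,\qquad \Gamma=\big|g^{(1)}(x_0+\ell s,-x_0-\ell s')\big|,$$
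with any fixed $s,s'>0$. We also need the pair density at contact and the integral of its square root:
$$P_\Phi(x)=\binom N2\int|\Phi(x,x,X)|^2dX,\qquad I(\Phi)=\int\sqrt{P_\Phi(x)}\,dx.$$

Let $\mathcal D$ be the span of $\Psi_\pm=(\Psi_0\pm\Psi_1)/\sqrt2$. For a unit vector $\psi=c_+\Psi_++c_-\Psi_-$, put $u=2|c_+c_-|$ and let $\vartheta$ be the relative phase of $c_+$ and $c_-$. Then
$$E[\psi]-E_0=\tfrac12\Delta\,(1-u\cos\vartheta).\tag{2}$$

**Lemma 1 (the doublet).** As $B\to\infty$, the following hold.

(a) $E_1\le C\ln B$, $\;E_2-E_1\to\infty$, and $\ln\Delta=-\sqrt{2\pi B}+O(\ln B)$.

(b) With suitable signs, $\Psi_+-|n+1,n\rangle$ and $\Psi_--|n,n+1\rangle$ tend to zero in $\|\cdot\|_\ell$. The state $\Psi_0$ is even and $\Psi_1$ is odd.

(c) Uniformly over unit vectors $\psi\in\mathcal D$,
$$I(\psi)^2=n^2+n\sqrt{n^2-1+u^2}+o(1).\tag{3}$$
If $\|\Phi-\psi\|_\ell\to0$, then up to $o(1)$ the state $\Phi$ has
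$$z=|c_+|^2-|c_-|^2=\pm\sqrt{1-u^2},\qquad \mathcal F=\frac{1+u\cos\vartheta}2,\qquad \Gamma=\frac{(n+1)u}{\sqrt{N^2-1+u^2}}.\tag{4}$$

The proof is in Sec. S1. The exact ground state has $u=1$, so $\Gamma\to(n+1)/N$, in agreement with the two-mode states of Refs. [8,9]. For five bosons this limit is $3/5$. It matches the coherence that Ref. [1] finds after a slow ramp, rather than that of its computed ground state.

## III. Results and application

### A. Ground state properties

We begin with the exact problem. The first statement uses only standard arguments, and it applies at the actual parameters of Ref. [1].

**Proposition 1 (no exact transition).** Take any number of bosons with Hamiltonian (1), or of spinless fermions with the bounded pair interaction of Ref. [1]. For every $B\ge0$ the ground state is nondegenerate and has definite parity. For fixed $x,x'$, its $g^{(1)}(x,x')$ is real-analytic in $B$. For bosons it is strictly positive.

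Consider also a linear ramp of duration $\tau$ between two fixed heights, in either direction, starting in the ground state. Then $g^{(1)}(x,x')$ converges to its instantaneous ground-state value as $\tau\to\infty$.

*Proof.* The resolvent is compact. For bosons, the Perron–Frobenius argument gives a unique, strictly positive ground state. For fermions it applies to the equivalent Dirichlet problem on the connected domain $x_1<\dots<x_N$. Nondegeneracy implies definite parity, and the density is positive everywhere in both cases.

Since $B$ multiplies a bounded operator, the ground state is analytic in $B$ with values in $H^1$ [16]. The inequality
$$\sup_x\|\Psi(x,\cdot)\|^2\le2\|\Psi\|\,\|\partial_1\Psi\|\tag{5}$$
transfers analyticity to $g^{(1)}$.

The gap is bounded below on compact intervals of $B$. The adiabatic theorem [16] therefore gives an $L^2$ error $O(1/\tau)$, up to a phase. The energy changes at a rate of at most $N|\dot B|$, so the $H^1$ norm stays bounded. Equation (5) gives the last claim. ∎

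The jump in Ref. [1] must therefore come from the approximation. At high barriers, even a perfect minimization with their orbital numbers loses the coherence.

**Theorem 1 (every fixed orbital number fails).** Fix $M\ge2$. As $B\to\infty$, every $M$-orbital ground state satisfies
$$|z|\to1,\qquad\Gamma\to0,\qquad\mathcal F\to\tfrac12.$$

The proof is in Sec. S3. To locate the recovery at large $M$, we need the energy cost of representing each state of the doublet.

**Proposition 2 (cost of truncation).** There is a constant $C_0$ such that the following hold for all large $B$ and all $M\ge B^{C_0}$.

(i) For every unit $\psi\in\mathcal D$ there is $\Phi\in\mathcal M_M$ with $\|\Phi-\psi\|\le1/M$ and
$$E[\Phi]\le E[\psi]+\frac{g^2I(\psi)^2}{\pi^2M}+\frac C{BM}.$$

(ii) Let $\Phi\in\mathcal M_M$ satisfy $E[\Phi]-E_0\le M^{-1/2}$, and let $\psi$ be its normalized projection onto $\mathcal D$. Then
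$$E[\Phi]\ge E[\psi]+\frac{g^2I(\psi)^2}{\pi^2M}-\frac C{BM}.$$

The proof is in Sec. S2. The mechanism is the concavity of the square root in $I$. A localized state can assign more orbitals to the well that holds more pairs. A symmetric state must resolve the average pair density in both wells, which costs more. The relevant parameter is
$$\lambda=\frac M{M_c},\qquad M_c=\frac{2g^2}{\pi^2\Delta}.$$

**Theorem 2 (sharp threshold).** Let $B\to\infty$ with $M\ge B^{C_0}$ and $M/M_c\to\lambda\in[0,\infty]$. Then
$$\frac{\pi^2M}{g^2}\big(E^{(M)}-E_0\big)\longrightarrow
\begin{cases}n^2+\lambda+\sqrt{(n^2-1)(n^2-\lambda^2)},&\lambda<1,\\ 2n^2,&\lambda\ge1.\end{cases}$$
Except when $n=\lambda=1$, every $M$-orbital ground state satisfies
$$z^2\to1-u_*^2,\qquad\mathcal F\to\frac{1+u_*}2,\qquad\Gamma\to\frac{(n+1)u_*}{\sqrt{N^2-1+u_*^2}},$$
where
$$u_*=\lambda\sqrt{\frac{n^2-1}{n^2-\lambda^2}}\quad(\lambda<1),\qquad u_*=1\quad(\lambda\ge1).$$

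*Proof.* Proposition 2(i) with $\psi=\Psi_0$ gives $E^{(M)}-E_0\le C/M$. Hence part (ii) applies to every $M$-orbital ground state $\Phi$. Its component $R$ orthogonal to $\mathcal D$ satisfies
$$\|R\|^2\le C/M,\qquad \langle R,HR\rangle\le C(\ln B)/M,\tag{6}$$
by Lemma 1(a). Thus $\|R\|_\ell\to0$, and Eq. (4) applies.

Suppose $\lambda<\infty$. By Proposition 2 and Eqs. (2) and (3), the parameters $(u,\vartheta)$ of $\Phi$ asymptotically minimize
$$F_\lambda(u,\vartheta)=\lambda(1-u\cos\vartheta)+n^2+n\sqrt{n^2-1+u^2},\qquad0\le u\le1,\tag{7}$$
and the rescaled energy error tends to $\min F_\lambda$. At a minimum, $\lambda u(1-\cos\vartheta)=0$.

For $n\ge2$, the function $F_\lambda(u,0)$ is strictly convex, with derivative $-\lambda+nu/\sqrt{n^2-1+u^2}$. This derivative vanishes at $u_*$ if $\lambda<1$, and it is negative on $[0,1)$ if $\lambda\ge1$. For $n=1$, we have $F_\lambda(u,0)=1+\lambda+(1-\lambda)u$. Substitution gives the stated values.

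If $\lambda=\infty$, the bound $E[\Phi]-E_0=O(1/M)$ forces $u\cos\vartheta\to1$. Equation (3) then gives the energy. ∎

The threshold is $\lambda=1$ for every odd $N\ge3$. For three bosons, the limiting imbalance jumps there from $1$ to $0$. For five bosons it vanishes continuously, with $z^2=4(1-\lambda^2)/(4-\lambda^2)$.

Lemma 1(a) converts the threshold into a critical barrier height. Put
$$B=\beta\,\frac{(\ln M)^2}{2\pi}$$
with fixed $\beta>0$, and let $M\to\infty$. Then $M/M_c=M^{1-\sqrt\beta+o(1)}$. The fidelity tends to $1$ for $\beta<1$ and to $\frac12$ for $\beta>1$. To double the usable barrier height, one must raise $M$ to the power $\sqrt2$.

Symmetry projection, a remedy going back to Löwdin [17], removes this exponential cost.

**Corollary 1 (repair).** Let $\Phi_{\rm e}$ be the normalized even part of an $M$-orbital ground state. It uses at most $2M$ orbitals. In the settings of both Theorems 1 and 2, $\Phi_{\rm e}$ has $\mathcal F\to1$ and $\Gamma\to(n+1)/N$. In the setting of Theorem 2, $1-\mathcal F\le C/M$.

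*Proof.* Write $\Phi=\langle\Psi_0,\Phi\rangle\Psi_0+\langle\Psi_1,\Phi\rangle\Psi_1+R$. The proofs of the two theorems give $|\langle\Psi_0,\Phi\rangle|^2\ge\frac12-o(1)$ and $\|R\|_\ell\to0$. Projection removes $\Psi_1$ and does not increase $\|R\|$ or $\|R\|_\ell$. Now use Eqs. (4) and (6). ∎

### B. Dynamical behavior

The exact evolution conserves the weight of the odd sector under any ramp $B(t)$. For the states in Theorem 1, this weight is $\frac12+o(1)$. A downward ramp that starts from such a state never reaches a ground-state fidelity above $\frac12+o(1)$, however slow it is. An upward ramp from the harmonic ground state stays even. A localized initial state therefore produces an apparent hysteresis even under exact propagation.

The truncation also changes the dynamics at a fixed barrier. The unregularized MCTDH-X equations conserve norm and energy in real time, and they lower the energy in imaginary time [2,3]. The next theorem uses only these properties.

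**Theorem 3 (permanent spurious self-trapping).** Let $B\to\infty$ with $M\ge B^{C_0}$ and
$$M/M_c\to\lambda<n^2-n\sqrt{n^2-1}.$$
The right side lies in $(\frac12,1]$. Let $\Phi(0)\in\mathcal M_M$ have $z\to1$ and
$$E[\Phi(0)]-E_0=\frac{g^2}{\pi^2M}\Big(\lambda+n^2+n\sqrt{n^2-1}+o(1)\Big).$$
By Proposition 2, such states exist and have asymptotically the least energy compatible with $z\to1$.

Then every continuous path $\Phi(t)\in\mathcal M_M$ with $E[\Phi(t)]\le E[\Phi(0)]$ satisfies
$$\inf_tz(t)\ge\sqrt{1-u_d^2}-o(1),\qquad u_d=\frac{2\lambda n\sqrt{n^2-1}}{n^2-\lambda^2}<1.$$
The exact solution with the same initial state has $z(t)=\cos(\Delta t)+o(1)$, uniformly in $t$.

*Proof.* Proposition 2(ii) gives $F_\lambda(u(t),0)\le F_\lambda(0,0)+o(1)$ uniformly in $t$. The inequality $F_\lambda(u,0)\le F_\lambda(0,0)$ reads
$$n\sqrt{n^2-1+u^2}\le n\sqrt{n^2-1}+\lambda u.$$
Squaring shows that it is equivalent to $u\le u_d$. The assumption on $\lambda$ is equivalent to $u_d<1$. Hence $|z(t)|$ obeys the stated bound, and by continuity $z(t)$ cannot change sign.

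Up to a phase, $\Phi(0)=\Psi_++o(1)$ in $L^2$. Exact evolution preserves the norm of the error. It takes $\Psi_+$ to $\cos(\Delta t/2)\Psi_++i\sin(\Delta t/2)\Psi_-$, again up to a phase. ∎

### C. Conclusion and Discussions

The first-order transition reported in Ref. [1] is absent from the exact problem, for bosons and for fermions. For bosons at high barriers, the $M$-orbital ansatz produces a localized state for every fixed $M\ge2$. With $M\ge B^{C_0}$, the symmetric state is recovered at $M_c=2g^2/(\pi^2\Delta)$. Below this threshold the energy error is still only $O(1/M)$, although the state is wrong. Convergence of the energy is therefore no safeguard. Monitoring $z$, or projecting onto even parity, addresses this failure directly.

The results have three limits.

- The closed forms are asymptotic, and their small parameter $g\ell$ decays only like $(\ln B)^{-1/6}$. They do not compute the value $B\approx11$ of Ref. [1].
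- The range in which $M\to\infty$ more slowly than $B^{C_0}$ is not covered.
- For fermions, only Proposition 1 is proved.

# Supplementary Material

We repeatedly use the following identity for a real eigenfunction $\Psi$ with eigenvalue $E$ and a real bounded Lipschitz function $f$:
$$\langle f\Psi,(H-E)f\Psi\rangle=\tfrac12\int|\nabla f|^2\Psi^2.\tag{S1}$$
Unbounded weights are reached by truncation.

## S1. The doublet: proof of Lemma 1

**Step 1: upper bound on the splitting.** This step is an Agmon estimate [18] and also holds for $N=1$. A trial state supported in $(x_0,x_0+1)^N$ gives $E_0\le C\ln B$. Put
$$q(x)=\sqrt{2B}\,e^{-x^2},\qquad D^2=2E_0+2,\qquad G(x)=\int_{|x|}^\infty(q-D)_+,$$
so that $V=\frac12(x^2+q^2)$. Where $q>D$, we have $V-E_0-\frac12G'^2\ge1$. Elsewhere $G=0$. Equation (S1) with $f=e^{G(x_1)}$ therefore gives
$$\int_{q(x_1)>D}e^{2G}\Psi_0^2\le E_0.$$
Now $\int_0^{x_0}q=\frac12\sqrt{2\pi B}+O(1)$ and $Dx_0=O(\ln B)$. Hence the probability that $|x_1|\le B^{-1/2}$ is at most $B^Ce^{-\sqrt{2\pi B}}$.

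Let $f=\sum_i\mu(x_i)$, where $\mu$ equals $\operatorname{sgn}x$ for $|x|\ge B^{-1/2}$ and is linear in between. The state $f\Psi_0$ is odd. Since $N$ is odd, $|f|\ge1$ when all $|x_i|\ge B^{-1/2}$, so $\|f\Psi_0\|^2\ge\frac12$. Equation (S1) yields
$$\Delta\le B^Ce^{-\sqrt{2\pi B}}.\tag{S2}$$

**Step 2: one particle.** In either well, write $|x|=x_0+\ell s$ with $s>-\ell^{-4}$. Then
$$\ell^2\big(V-V(x_0)\big)=v_\ell(s)=s+\tfrac12\ell^4s^2+\tfrac14\ell^2\big(e^{-4s/\ell^2-2\ell^2s^2}-1\big)\ge0.$$
For $s<0$ the exponent is at least $2|s|/\ell^2$, so $v_\ell\ge s^2/(2\ell^2)-|s|/2$. It follows that $v_\ell\ge|s|-2\ell^2$ for all $s$. Moreover, $v_\ell\to s$ for $s>0$ and $v_\ell\to\infty$ for $s<0$.

Rellich's theorem and Fatou's lemma give the following fact for any particle number.

> (∗) A sequence with bounded norm and bounded rescaled one-body energy has a subsequence that converges in $L^2$ and weakly in $H^1_{\rm loc}$. The limit lives on two Dirichlet half-lines $s>0$. Its Airy energy is at most the lower limit of the rescaled energies.

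Let $e_j$ and $\phi_j$ be the one-body levels and eigenfunctions. Combine (∗) with compactly supported trial functions in the min–max principle. This shows that $\ell^2(e_2-e_0)\ge c$, and that $\phi_{R,L}=(\phi_0\pm\phi_1)/\sqrt2$ approach $a_{R,L}$ in $\|\cdot\|_\ell$.

Call a quantity *negligible* if it is smaller than every power of $1/B$. By Eq. (S2), $e_1-e_0$ is negligible. The even function $|\phi_1|$ has energy $e_1$, so the gap implies that $\||\phi_1|-\phi_0\|$ is negligible. Hence the $L^2$ norm of $\phi_R$ on $x<0$ is negligible.

**Step 3: $N$ particles.** Write
$$\ell^2(H-Ne_0)=K_B+\varepsilon W,\qquad\varepsilon=g\ell,\qquad W=\ell\sum_{i<j}\delta(x_i-x_j).$$
By the trace inequality, $0\le\langle\Psi,W\Psi\rangle\le C\|\Psi\|_\ell^2$.

The *band* is the span of the $N+1$ configurations of $\phi_R$ and $\phi_L$. On the band, $K_B$ is negligible. On its orthogonal complement, $\langle\xi,K_B\xi\rangle\ge c\|\xi\|_\ell^2$. Up to negligible terms, the band matrix of $W$ is diagonal, with entries
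$$\nu_B\Big[\binom m2+\binom{N-m}2\Big],\qquad\nu_B=\ell\int\phi_R^4\to\nu=\int a^4.\tag{S3}$$
The bracket equals $n^2$ for $m=n,n+1$ and is at least $n^2+2$ otherwise.

Eliminating the complement by a Schur complement changes the band matrix by $O(\varepsilon^2)$. The off-band parts of the corresponding eigenvectors are $O(\varepsilon)$ in $\|\cdot\|_\ell$. Therefore $E_2-E_1=(2g\nu+o(1))/\ell\to\infty$, and $\mathcal D$ approaches the span of $|n+1,n\rangle$ and $|n,n+1\rangle$. Reflection exchanges these two states, and $\Psi_0$ is positive. This proves (b).

**Step 4: observables.** For $c_+|n+1,n\rangle+c_-|n,n+1\rangle$, put $\zeta=|c_+|^2-|c_-|^2$. Then
$$P=\tfrac12(n^2+n\zeta)\,a_R^4+\tfrac12(n^2-n\zeta)\,a_L^4.$$
The supports are disjoint, so $I^2=n^2+n\sqrt{n^2-\zeta^2}$, which is Eq. (3).

To pass to $\psi\in\mathcal D$, let $d(x)=||x|-x_0|/\ell$. The trace inequality and (b) give convergence of $\int\sqrt P$ over $\{d\le L\}$ for each $L$. Iterating Eq. (S1) with powers of $1+d(x_1)$, and using $v_\ell\ge d-2$, gives $\|(1+d(x_1))\psi\|_\ell\le C$. Thus $\int(1+d)^2P\le C/\ell$. Cauchy–Schwarz gives $\int_{d>L}\sqrt P\le CL^{-1/2}$, which proves Eq. (3).

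In the limiting state, the wells hold $(N\pm\zeta)/2$ particles. The off-diagonal element of the one-body density matrix, normalized to $N$, has modulus $(n+1)|c_+c_-|$. Together with Eq. (5), this gives Eq. (4).

**Step 5: lower bound on the splitting.** Let $b=x_0+\ell$. Choose $J_2,\dots,J_N$ to be the $n$ intervals $(x_0+2m\ell,\,x_0+(2m+1)\ell)$, $m=1,\dots,n$, and their mirror images. No particles meet in $\Omega=(-b,b)\times\prod_iJ_i$.

Near the faces $x_1=\pm b$, the rescaled potential is bounded. By (b) and interior elliptic estimates, $\Psi_0\ge c$ and $\Psi_1/\Psi_0\to\pm1$ uniformly on these faces.

Let $\chi_i$ be the lowest Dirichlet sine function on $J_i$, with maximum one. Define
$$\Theta=\theta(x_1)\prod_i\chi_i(x_i),\qquad\theta(x)=\exp\Big(-\int_{|x|}^b(q+D')\Big),\qquad D'=C\sqrt{\ln B}.$$
If $D'\ge b$, then $\theta''\ge(q^2+D'^2)\theta$ as distributions; the kink at zero has the favorable sign. All other terms in $H\Theta/\Theta$ are $O(\ln B)$. For a large enough constant in $D'$, we get $(H-E_0)\Theta\le0$ in $\Omega$. The maximum principle for $\Theta/\Psi_0$ then gives $\Psi_0\ge c\,\Theta$.

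Now use the ground-state representation
$$\Delta=\tfrac12\int|\nabla(\Psi_1/\Psi_0)|^2\Psi_0^2.$$
Restrict $x_2,\dots,x_N$ to the middle halves of their intervals. Along each remaining line, $\Psi_1/\Psi_0$ changes by at least one. Cauchy–Schwarz gives
$$\Delta\ge c\,\ell^{N-1}\theta(0)^2/b\ge B^{-C}e^{-\sqrt{2\pi B}}.$$
With Eq. (S2), this completes (a). ∎

## S2. The cost of truncation: proof of Proposition 2

Fix a unit $\psi\in\mathcal D$ and write $P=P_\psi$, $p=\sqrt P$ and $I=I(\psi)\le C$. Put $T=B^A$. All exponents $C$ below are independent of $A$ and $C_0$. We first choose $A$ large and then $C_0$ much larger. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Step 1: regularity.** Let $\mathcal H_T$ be the span of the eigenfunctions with eigenvalue at most $T$. Comparison with the oscillator gives $\dim\mathcal H_T\le CT^N$. Define
$$A_i=\frac g2\sum_{j\ne i}\operatorname{sgn}(x_i-x_j),\qquad D_i=\partial_i-A_i.$$
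We claim that for each fixed $m$ and each unit $\Psi\in\mathcal H_T$, the functions
$$\langle x\rangle^m\Psi,\qquad\langle x\rangle^mD_i\Psi,\qquad\langle x\rangle^m\Psi|_{x_1=x_2}\tag{S4}$$
have $H^1$ norms at most $T^{C_m}$. For $\psi$, the same holds with $B$ in place of $T$.

By the dimension bound, it suffices to treat eigenfunctions. The first bound follows by iterating Eq. (S1) with powers of $\langle x\rangle$. For the others, remove the cusp with the factor $J=\exp(\frac g2\sum_{i<j}|x_i-x_j|)$, as in Ref. [19]. We have $\nabla\ln J=(A_i)_i$ and $\sum_i\partial_iA_i=2g\sum_{i<j}\delta(x_i-x_j)$. Hence $\varphi=\Psi/J$ satisfies
$$J\nabla^2\varphi=2\Big(\sum_iV(x_i)-E\Big)\Psi-\sum_iA_i(\partial_i+D_i)\Psi,$$
where $\nabla^2$ is the Laplacian. The right side has polynomially bounded weighted $L^2$ norms.

On each unit cube, $J$ varies by a bounded factor. Apply the interior $H^2$ estimate and the trace theorem to $\varphi$ on these cubes, and sum. Since $D_i\Psi=J\partial_i\varphi$, the claim follows.

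In particular, $\|\langle x\rangle^mp\|_{H^1}\le B^{C_m}$, because $p$ is a partial $L^2$ norm of the trace of $\psi$.

**Step 2: a coordinate adapted to the pairs.** Set
$$\omega=p*\Big(\frac T\pi\operatorname{sech}(T\,\cdot)\Big)+T^{-1}\langle x\rangle^{-4},\qquad w=\omega\Big/\!\int\omega.$$
Then
$$|w'|\le CTw,\qquad|w''|\le CT^2w,\qquad T^{-C}\le\langle x\rangle^4w\le T^C.$$
The convolution differs from $p$ by at most $B^C/T$ in $L^2(\langle x\rangle^4dx)$. Hence $\int(p-\omega)^2/\omega\le B^C/T$. We also have $I\le\int\omega\le I+C/T$ and
$$\int p^2/\omega=2I-\int\omega+\int(p-\omega)^2/\omega.$$
These relations give
$$\int(p/w-I)^2\,w\,dx=\int P/w\,dx-I^2\le B^C/T.\tag{S5}$$

Use the coordinate $y(x)=\int_{-\infty}^xw\in(0,1)$ and the unitary map
$$(U\Psi)(y_1,\dots,y_N)=\Psi(x_1,\dots,x_N)\prod_iw(x_i)^{-1/2}.$$
We identify $(0,1)^N$ with a torus. A function with sufficiently high weighted $H^1$ bounds is mapped into $H^1_0((0,1)^N)$, with a loss of at most $T^C$. As a function of $y$, $w$ is periodic with Lipschitz constant at most $CT$.

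**Step 3: isolating the cusp.** Let $Y=(y_2,\dots,y_N)$, and let $\eta_j(Y)$ be the trace of $U\Psi$ on $y_1=y_j$. The sawtooth
$$\sigma(t)=\sum_{k\ne0}\frac{e^{2\pi ikt}}{2\pi ik}$$
has a unit upward jump at the integers. For unit $\Psi\in\mathcal H_T$,
$$U\partial_1\Psi=g\sum_{j\ge2}\sigma(y_1-y_j)\,\eta_j+r_0,\qquad
\partial_{y_1}U\Psi=g\sum_{j\ge2}\sigma(y_1-y_j)\,\frac{\eta_j}{w(y_j)}+r_1.\tag{S6}$$
Here $\eta_j$, $\eta_j/w(y_j)$, $r_0$ and $r_1$ have periodic $H^1$ norms at most $T^C$.

To see this, use $\partial_1\Psi=A_1\Psi+D_1\Psi$ and
$$\partial_{y_1}U\Psi=U\Big[w^{-1}\Big(\partial_1-\frac{w'}{2w}\Big)\Psi\Big].$$
By Eq. (S4), both left sides of Eq. (S6) are piecewise $H^1$ and vanish on the faces of the cube. Their only jumps are those of $A_1$, and the sawtooth terms have exactly these jumps. The remainders are therefore in $H^1$.

Define $v_k=\sum_{j\ge2}e^{-2\pi iky_j}\eta_j$. The first sum in Eq. (S6) equals $g\sum_{k\ne0}e^{2\pi iky_1}v_k/(2\pi ik)$. For $\Psi=\psi$,
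$$\langle v_k,v_l\rangle=\frac2N\int_0^1e^{2\pi i(k-l)y}\,(p/w)^2\,dy+O\Big(\frac{T^C}{\max(|k|,|l|)}\Big).\tag{S7}$$
The integral collects the terms with equal indices $j$. The other terms are Fourier coefficients of $\bar\eta_i\eta_j\in W^{1,1}$, which gives the error bound.

**Step 4: the upper bound.** Let $K=\lfloor(M-1)/2\rfloor$, and let $\Pi_K$ keep the Fourier modes with all $|k_i|\le K$. The state $U^{-1}\Pi_KU\psi=\psi-R$ is symmetric and uses the $2K+1\le M$ orbitals $\sqrt w\,e^{2\pi iky(x)}$.

Let $\sigma_{>K}$ be the part of $\sigma$ with $|k|>K$. For $f=f(Y)\in H^1$,
$$\big\|(1-\Pi_K)[\sigma(y_1-y_j)f]-\sigma_{>K}(y_1-y_j)f\big\|\le CK^{-2/3}\|f\|_{H^1}.\tag{S8}$$
Indeed, cutting $f$ off at frequency $L=K^{2/3}$ costs $C\|f\|_{H^1}/L$. After this cutoff, only the harmonics $K-L<|k|\le K$ of $\sigma$ contribute to the difference. They give at most $C\sqrt L\,\|f\|/K$.

Equations (S6) and (S8) yield, in $L^2$,
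$$\partial_{y_1}UR=g\sum_j\sigma_{>K}(y_1-y_j)\frac{\eta_j}{w(y_j)}+O(T^CK^{-2/3}).$$
In particular, $\|\nabla UR\|\le T^CK^{-1/2}$. Since $UR$ has only high frequencies, $\|R\|\le T^CK^{-3/2}$.

Next use $U\partial_1R=w(y_1)\partial_{y_1}UR+(w'/2w)UR$. Summation by parts gives $|\sigma_{>K}(t)|\le C/(K\operatorname{dist}(t,\mathbb Z))$. We may therefore replace $w(y_1)$ by $w(y_j)$ with an error $T^C/K$. This gives
$$U\partial_1R=g\sum_{|k|>K}\frac{e^{2\pi iky_1}v_k}{2\pi ik}+O(T^CK^{-2/3}).$$
By Eq. (S7), the kinetic energy of $R$ is
$$\frac N2\|\partial_1R\|^2=\frac{g^2}{\pi^2M}\int\frac Pw\,dx+O(T^CM^{-7/6}).$$

The contact energy of $R$ is at most $C\|R\|\|\partial_1R\|\le T^CM^{-2}$. The potential energy has the same bound, by $\int Vw\le T^C$ and the periodic version of Eq. (5). Finally, the cross term between $\psi$ and $R$ in the form of $H-E[\psi]$ is at most $2\Delta\|R\|$. Normalizing $\psi-R$ and using Eq. (S5) proves (i).

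**Step 5: the lower bound.** We regard $N$-particle functions as Hilbert–Schmidt operators between the first variable and the others. Let
$$\mathcal K=\{k\in\mathbb Z:\ M/B<|k|\le MB\},$$
and let $\Pi_{\mathcal K}$ keep these frequencies in $y_1$.

Let $\mathsf G$ be the Gram matrix of $(v_k)_{k\in\mathcal K}$ for $\psi$, and put $\alpha^2=2I^2/N$. Polar decomposition gives orthonormal vectors $o_k$ with
$$\sum_{k\in\mathcal K}\|v_k-\alpha o_k\|^2=\operatorname{tr}(\sqrt{\mathsf G}-\alpha)^2\le\operatorname{tr}|\mathsf G-\alpha^2|.$$
We bound the last trace with Eq. (S7).

- The Toeplitz part contributes at most $|\mathcal K|\int|(p/w)^2-I^2|\,dy\le B^CT^{-1/2}M$, by Eq. (S5).
- The error matrix has Hilbert–Schmidt norm at most $T^C$, so it contributes at most $T^CM^{1/2}$.

Also $\|\Pi_{\mathcal K}r_0\|\le T^C/M$. With our choice of $A$ and $C_0$, it follows that
$$\Big\|\Pi_{\mathcal K}U\partial_1\psi-g\alpha\sum_{k\in\mathcal K}\frac{e^{2\pi iky_1}o_k}{2\pi ik}\Big\|\le\frac C{B\sqrt M}.$$
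The second operator has singular values $g\alpha/(2\pi|k|)$. By the Eckart–Young theorem, its squared distance from every operator of rank at most $M$ is at least
$$\frac{g^2\alpha^2}{\pi^2M}\Big(1-\frac CB\Big).$$

Now write $\Phi=c_0\psi+R_<+R_>$. Here $R=R_<+R_>$ is orthogonal to $\mathcal D$ and is split spectrally at energy $T$. The hypothesis and the gap give $\|R\|^2\le M^{-1/2}$, so $c_0=1-O(M^{-1/2})$. Equation (S6), applied in $\mathcal H_T$, gives
$$\|\Pi_{\mathcal K}U\partial_1R_<\|\le T^CM^{-1/2}\|R_<\|\le T^CM^{-3/4}.$$
Since $\Pi_{\mathcal K}U\partial_1\Phi$ has rank at most $M$, the triangle inequality yields
$$\frac N2\|\partial_1R_>\|^2\ge\frac{g^2I^2}{\pi^2M}-\frac C{BM}.$$
Finally, $V\ge0$ and $g>0$ imply
$$E[\Phi]-E[\psi]=\langle R,(H-E[\psi])R\rangle\ge\langle R_>,(H-E_1)R_>\rangle\ge\Big(1-\frac{E_1}T\Big)\frac N2\|\partial_1R_>\|^2.$$
This proves (ii). ∎

## S3. Fixed orbital number: proof of Theorem 1

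We compute the constrained energy to second order in $\varepsilon=g\ell$ and show that no delocalized state attains its minimum.

In the limiting space $L^2(0,\infty)\oplus L^2(0,\infty)$, let $k\ge0$ be the Airy operator minus its lowest eigenvalue. Its kernel is spanned by $a_R$ and $a_L$, and $Q$ projects onto the complement. For $\alpha=R,L$, let $b_\alpha$ annihilate $a_\alpha$, and let $N_\alpha=b_\alpha^\dagger b_\alpha$.

**Step 1: expansion.** Write $\Phi=\psi_b+\varepsilon\xi$, with $\psi_b$ in the band and $\xi$ orthogonal to it. By Step 3 of Sec. S1, the quantity
$$\mathcal E_B=g^{-2}\big(E[\Phi]-Ne_0-g\nu_Bn^2/\ell\big)$$
satisfies
$$\mathcal E_B=\varepsilon^{-1}\langle\psi_b,(W-\nu_Bn^2)\psi_b\rangle+\langle\xi,K_B\xi\rangle+2\operatorname{Re}\langle\xi,W\psi_b\rangle+O(\varepsilon\|\xi\|_\ell^2)+o(1).\tag{S9}$$
A two-orbital configuration with occupations $(n+1,n)$ has $\mathcal E_B=o(1)$. For an $M$-orbital ground state, Eqs. (S3) and (S9) therefore show that $\langle\xi,K_B\xi\rangle$ is bounded and that $\psi_b$ approaches the doublet.

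Along a subsequence,
$$\psi_b\to\psi=c_+|n+1,n\rangle+c_-|n,n+1\rangle,$$
and $\xi$ converges as in (∗). We keep the name $\xi$ for its limit. Then
$$\liminf\mathcal E_B\ge\Big\langle\xi,\sum_ik_i\,\xi\Big\rangle+2\operatorname{Re}\langle\xi,W\psi\rangle.\tag{S10}$$
By Lemma 1, it suffices to prove $c_+c_-=0$.

**Step 2: the orbital constraint.** For an $(N-1)$-particle vector $\Xi$, let $\Phi[\Xi]$ be the one-body function obtained by contracting $\Phi$ with $\Xi$. The map $\Xi\mapsto\Phi[\Xi]$ has rank at most $M$. Multiplying its off-band one-body component by $1/\varepsilon$ does not change the rank. In the limit, $\Xi\mapsto\psi[\Xi]+Q\xi[\Xi]$ has rank at most $M$.

The map $\Xi\mapsto\psi[\Xi]$ has rank two. Hence
$$S=\{Q\xi[\Xi]:\ \psi[\Xi]=0\}$$
has dimension at most $M-2$, and it lies in the form domain of $k$.

Decompose $\xi=\xi_1+\xi_2+\dots$ according to the number of particles in the range of $Q$. Every $\Xi$ with an excited particle satisfies $\psi[\Xi]=0$. The excited pairs in $\xi_2$ therefore lie in $S\otimes S$. Components with three or more excitations contribute nonnegatively to Eq. (S10).

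**Step 3: the second-order energy.** The one-excitation part of $W\psi$ is $\sum_\alpha b^\dagger(Qa_\alpha^3)N_\alpha b_\alpha\psi$, where $b^\dagger(f)$ creates the orbital $f$. Without any constraint, its contribution to Eq. (S10) is minimized only by
$$\xi_1^*=\sum_\alpha b^\dagger(\chi_\alpha)N_\alpha b_\alpha\psi,\qquad\chi_\alpha=-k^{-1}Qa_\alpha^3.$$
The minimum is
$$\gamma_1=-\langle Qa^3,k^{-1}Qa^3\rangle\big[(n+1)n^2+n(n-1)^2\big],$$
which does not depend on $c_\pm$.

For symmetric pair functions $\kappa$, define
$$\mathcal J_\alpha(\kappa)=\langle\kappa,(k_1+k_2)\kappa\rangle+2\operatorname{Re}\int a_\alpha(s)^2\,\overline{\kappa(s,s)}\,ds,\qquad j_\alpha(S)=\min_{\kappa\in S\otimes S}\mathcal J_\alpha(\kappa).$$
The trace inequality bounds $j_\alpha$ below, uniformly in $S$.

The vectors $b_R^2\psi$ and $b_L^2\psi$ are orthogonal. Their squared norms are $n^2\pm n\zeta$, where $\zeta=|c_+|^2-|c_-|^2$. With $p_\pm=(n^2\pm n)/2$, the contribution of $\xi_2$ is thus at least
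$$|c_+|^2\big[p_+j_R(S)+p_-j_L(S)\big]+|c_-|^2\big[p_-j_R(S)+p_+j_L(S)\big].\tag{S11}$$
Let $j_*$ be the infimum of the first bracket over subspaces of dimension at most $M-2$ in the range of $Q$. By reflection, it is also the infimum of the second. Hence $\liminf\mathcal E_B\ge\gamma_1+j_*$.

A localized trial state attains this bound. Start from the configuration $(n+1,n)$ in the orbitals
$$\phi_R+\varepsilon n\chi_R,\qquad\phi_L+\varepsilon(n-1)\chi_L.$$
To first order, this produces $\xi_1^*$ with no additional orbital. Add $\varepsilon$ times the optimal pair excitations in a nearly optimal $S$, keeping the other particles in these two orbitals. The result uses at most $M$ orbitals.

At finite $B$, first approximate $\chi_\alpha$ and a basis of $S$ by compactly supported functions, and project them off the band. Equation (S9) then gives $\limsup\mathcal E_B\le\gamma_1+j_*$ for the $M$-orbital ground states.

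**Step 4: consequences of equality.** Suppose $c_+c_-\ne0$. Then $\xi_1=\xi_1^*$, and the same space $S$ minimizes both brackets in Eq. (S11).

Choose a nonzero $\Xi$ orthogonal to $b_R\psi$ and $b_L\psi$ in the span of
$$|n-1,n+1\rangle,\qquad|n,n\rangle,\qquad|n+1,n-1\rangle.$$
Its first coefficient is nonzero, since otherwise the two orthogonality conditions would force $\Xi=0$. Also
$$(N_R-n)b_R\psi=-c_-\sqrt n\,|n-1,n+1\rangle.$$
Contracting $\xi_1^*$ with $\Xi$ therefore shows that
$$\beta\chi_R+\beta'\chi_L\in S\quad\text{for some }\beta\ne0\text{ and some }\beta'.\tag{S12}$$

Let $\kappa_\alpha\in S\otimes S$ minimize $\mathcal J_\alpha$, and let $S_\alpha\subset S$ be its range. Let $X$ be any linear map from $S$ into the form domain within the range of $Q$. Deform both pair functions by $(1+tX)^{\otimes2}$. Both weighted sums of $\mathcal J_R$ and $\mathcal J_L$ are stationary at $t=0$. Since $p_+^2\ne p_-^2$, each $\mathcal J_\alpha$ is stationary separately.

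Choose an orthonormal basis $h_j$ of $S_R$ with $\langle h_i,kh_j\rangle=\mu_j\delta_{ij}$, where $\mu_j>0$. Write $\kappa_R=\sum_jf_j\otimes h_j$. By symmetry, the $f_j$ also form a basis of $S_R$. Stationarity says
$$(k+\mu_j)f_j=-Q(a_R^2\bar h_j).$$
The right side is bounded in modulus by a multiple of $a_R$. The resolvent $(k+\mu_j)^{-1}$ preserves positivity and maps $a_R$ to $a_R/\mu_j$. Hence every element of $S_R$ is bounded by a multiple of $a_R$. The same holds for $S_L$ and $a_L$.

**Step 5: contradiction.** On the right half-line, $k\chi_R=\nu a-a^3$. Integration gives
$$(\chi_R/a)'(s)=\frac2{a(s)^2}\int_s^\infty(\nu a^2-a^4).$$
By the Airy asymptotics, this is at least $c/\sqrt s$ for large $s$. Thus $\chi_R/a$ is unbounded, and the vector in Eq. (S12) does not belong to $S_R+S_L$. We conclude that
$$\dim(S_R+S_L)\le M-3.$$
For $M=2$ this is already impossible.

For $M\ge3$, the spare orbital can be used to lower the energy. Take a nonzero real $\varphi\in C_c^\infty(0,\infty)$ in the right well, and put $f=Q(\varphi(s)\cos ms)$. As $m\to\infty$, $f$ tends weakly to zero. Since each $f_j$ lies in the domain of $k$,
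$$\langle f\otimes f,(k_1+k_2)\kappa_R\rangle=2\sum_j\langle f,kf_j\rangle\langle f,h_j\rangle\to0.$$
On the other hand,
$$\int a_R^2f^2\to\tfrac12\int a^2\varphi^2>0.$$
For large $m$ and small $t>0$, we therefore have $\mathcal J_R(\kappa_R-t\,f\otimes f)<\mathcal J_R(\kappa_R)$.

The space $S_R+S_L+\mathbb Cf$ has dimension at most $M-2$ and still supports $\kappa_L$. It makes $p_+j_R+p_-j_L$ smaller than $j_*$, a contradiction. Hence $c_+c_-=0$ for every subsequential limit, and Eq. (4) proves Theorem 1. ∎
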